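\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ml}{\mathcal{M}_{loc}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ord}{\operatorname{ord}}

\title{\bf A short proof of sharp $L^p\to L^q$ bounds for maximal functions along homogeneous surfaces in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $S\subset\R^3$ be the graph of $\Phi+c$, where $\Phi$ is a homogeneous polynomial. Li and Wang obtained $L^p\to L^q$ bounds for the local maximal operator along $S$ in terms of the height of $\Phi$ and the type of its level curves. We give a short, self-contained proof of their theorem. Rescaling reduces all cases to one model estimate, which follows from one integration by parts and a $TT^*$ argument, with no use of stationary phase. The proof also enlarges their region across the one side at which its sharpness was left open, and so determines the range of boundedness up to its boundary.

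\tableofcontents

\section{Introduction}

Fix a smooth hypersurface $S\subset\R^d$ with surface measure $d\sigma$, and a density $0\le\eta\in C_0^\infty(S)$. We consider the averages and the local maximal operator
\[
A_tf(z)=\int_S f(z-tw)\eta(w)\,d\sigma(w),\qquad \Ml f=\sup_{1\le t\le2}|A_tf|.
\]
The $L^p$ theory of such maximal averages began with the work of Stein \cite{St76} and Bourgain \cite{B} on spheres. For surfaces in $\R^3$ whose curvature may vanish, see Ikromov--Kempe--M\"uller \cite{IKM1,IKM2}, Buschenhenke--Dendrinos--Ikromov--M\"uller \cite{BDIM} and Zimmermann \cite{Z}. Recent sharp $L^p$ results for mixed homogeneous graphs are due to Buschenhenke--Li--M\"uller--Wang \cite{BLMW} and Li--Wang \cite{LW2}.

For spheres, the $L^p\to L^q$ bounds of $\Ml$ were found, up to endpoints, by Schlag \cite{Sch} and Schlag--Sogge \cite{SS}. Li and Wang \cite{LW} treated the surfaces
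\[
S=\{(u,\Phi(u)+c):u\in U\}\subset\R^3,
\]
which are also our subject. Here $c\in\R$, $U$ is a bounded neighborhood of $0\in\R^2$, and $\Phi$ is a real homogeneous polynomial of degree $m\ge2$. As in \cite{LW}, we assume that $\Phi$ is not a constant multiple of a power of a linear form. Writing $\ord$ for the order of vanishing, the height of $\Phi$ is
\[
h=\max\Bigl\{\frac m2,\ \max_{\theta\in S^1}\ord\Phi(\theta)\Bigr\}.
\]

\subsection{$L^p\to L^q$ estimates for the local maximal operator}

Let $H\Phi=\det D^2\Phi$. We sort the directions in the plane into two types.

\begin{proposition}\label{normal}
For each $\theta\in S^1$ there are linear coordinates in which $\theta=(1,0)$ and
\begin{equation}\label{nf}
\Phi(u)=\gamma u_1^m+u_2^nP(u),\qquad P(1,0)\ne0,
\end{equation}
where $\gamma=\Phi(\theta)$ and $P$ is a homogeneous polynomial of degree $m-n$. Moreover:

{\bf Type A.} If $\gamma=0$, then $1\le n\le m-1$ and $n=\ord\Phi(\theta)$.

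{\bf Type B.} If $\gamma\ne0$, then $2\le n\le m$ and $n=2+\ord H\Phi(\theta)$.
\end{proposition}

Let $M$ be the largest $n$ that occurs for a direction of Type B. Then
\begin{equation}\label{Mh}
2\le M\le m\le 2h,
\end{equation}
and $M=2$ exactly when every zero of $H\Phi$ is a zero of $\Phi$. If $M\ge3$, it is the number called $M^\Phi$ in \cite{LW}.

Throughout, $1\le p,q\le\infty$ and $(x,y)=(1/p,1/q)$. The region of Schlag and Sogge for the sphere in $\R^3$ is
\[
\Delta_0=\{(x,y):\ y\le x<3y,\ \ x<2/3,\ \ 2x-y<1\}\cup\{(0,0)\}.
\]

\begin{theorem}\label{suff}
The operator $\Ml$ is bounded from $L^p$ to $L^q$ if $(x,y)\in\Delta_0$ and
\begin{gather}
(h+1)(x-y)<1\ \text{ if }c=0,\qquad (h+1)x-y<1\ \text{ if }c\ne0,\label{c1}\\
(3M+2)x-(M+2)y<M+2,\label{c2}\\
(2M+1)x-y<M+1.\label{c3}
\end{gather}
\end{theorem}

\begin{theorem}\label{nec}
Suppose that $\eta(0,0,c)>0$ and that $\Ml$ is bounded from $L^p$ to $L^q$. Then $(x,y)\in\overline{\Delta_0}$, and \eqref{c1}--\eqref{c3} hold with $\le$ in place of $<$.
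\end{theorem}

The main results of \cite{LW} are phrased in terms of polygons $\Delta_M$. Put $\Delta_2=\Delta_0$. For $M\ge3$ let $P_1=(0,0)$, $P_2=(\frac{M+1}{2M},\frac{M+1}{2M})$ and
\[
P_3=\begin{cases}(\frac{2M+4}{5M+2},\frac{M+2}{5M+2}),&M\le5,\\[2pt](\frac4{M+2},\frac2{M+2}),&M\ge6,\end{cases}
\qquad
P_4=\begin{cases}(\frac{15}{28},\frac5{28}),&M=3,\\[2pt](\frac3{M+2},\frac1{M+2}),&M\ge4.\end{cases}
\]
When $M=5$, add the point $P_5=(\frac12,\frac3{14})$. Then $\Delta_M$ is the interior of the convex hull of these points, together with the half-open segment $[P_1,P_2)$.

\begin{corollary}[Li--Wang {\cite[Theorems 1.5 and 1.11]{LW}}]\label{LWthm}
Let $\widetilde\Delta$ be the set of points of $\Delta_M$ that satisfy \eqref{c1}. Then $\Ml:L^p\to L^q$ is bounded for $(x,y)\in\widetilde\Delta$. Suppose also that $\eta(0,0,c)>0$. If $M=2$ or $c\ne0$, boundedness fails outside the closure of $\widetilde\Delta$. If $M\ge3$ and $c=0$, the region cannot be extended across any side other than $P_2P_3$.
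\end{corollary}

Theorems \ref{suff} and \ref{nec} settle the remaining side as well. The segment $P_2P_3$ cuts off the corner $(\frac{M+2}{2M+2},\frac{M}{2M+2})$ formed by \eqref{c2} and \eqref{c3}, so the region does extend across it. For example, if $\Phi=u_1^4+u_2^4$ and $c=0$, the sharp region has vertices $(0,0)$, $(\frac58,\frac58)$, $(\frac35,\frac25)$, $(\frac12,\frac16)$. The polygon $\Delta_4$ has $(\frac6{11},\frac3{11})$ in place of the third one.

In \cite{LW}, the surface near a degenerate direction of Type B is reparametrized by a level curve of $\Phi$. Stationary phase is applied in each variable, the frequencies are split into several regimes, and the resulting Fourier integral kernels are estimated through further decompositions and oscillatory integrals. The interpolation depends on the value of $M$, and the other directions are handled by adapting \cite{SS}.

We keep the surface as a polynomial graph and localize only the vertical frequency. The kernels are then explicit, so their $L^1$ and $L^\infty$ norms can be read off. The Fourier decay and the dispersive estimate are both integrals with polynomial phase, and one elementary lemma bounds them. The resulting model estimate does not involve $M$ and serves for every direction. Since the lemma needs polynomial phases, we do not recover the auxiliary result \cite[Theorem 2.1]{LW} on smooth surfaces, which our proof does not need. Nor do we revisit the weighted inequalities that \cite{LW} derives by sparse domination.

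Several ingredients come from earlier work. Double dyadic decomposition and rescaling are used for these surfaces in \cite{DZ,LW}; see also \cite{IKM2}. The scheme of Sobolev embedding in $t$ followed by $TT^*$ is that of \cite{MSS,SS} (see also \cite{AHRS}), and the exponents $q=4$ and $q=6$ below are those of \cite{LW}. Applying van der Corput's test on slices is a classical device; compare \cite{CCW}. The examples in Section \ref{secnec} are those of \cite{Sch,SS,LW}. In particular, \eqref{c3} comes from an example that \cite{LW} tests only for $p=q$.

\subsection{Organization of this paper}

Section \ref{secmodel} contains the model estimate. Theorem \ref{suff} is deduced from it in Section \ref{secsuff}, and Theorem \ref{nec} is proved in Section \ref{secnec}. The elementary computations behind Proposition \ref{normal} and Corollary \ref{LWthm} are in Section \ref{secalg}.

\medskip
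\noindent{\bf Conventions.} We write $z=(z',z_3)\in\R^2\times\R$. The notation $A\lesssim B$ means $A\le CB$ with $C$ independent of the scales involved, and $A\sim B$ means $A\lesssim B\lesssim A$. Maximal estimates are a priori estimates for $f\in C_c(\R^3)$. For a polynomial $\varphi$ and a bounded set $E\subset\R^2$, we denote by $N(\varphi,E)$ the $L^p\to L^q$ norm of
\[
f\mapsto\sup_{1\le t\le2}\int_E\bigl|f\bigl(z-t(u,\varphi(u))\bigr)\bigr|\,du .
\]

\section{$L^p\to L^q$ estimate for a model operator}\label{secmodel}

Let $Q=[\frac12,3]^2$. For $y\le x$ put
\begin{equation}\label{alpha}
\alpha(x,y)=\max\Bigl\{\frac{x-y}2,\ \frac{3x-y-1}2,\ 2x-1\Bigr\}\ge0 .
\end{equation}
The three terms give the maximum for $x\le\frac12$, for $\frac12\le x\le1-y$, and for $x\ge1-y$, respectively.

\begin{theorem}\label{model}
Let $0<\delta\le1\le K$, and let $\phi$ be a real polynomial of degree at most $m$ with coefficients bounded by $K$. Suppose that for all $v,v'\in Q$ the vector $W=\nabla\phi(v)-\nabla\phi(v')$ satisfies
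\begin{equation}\label{hyp}
|v_1-v_1'|\le K(|W_1|+|W_2|),\qquad |v_2-v_2'|\le K(|W_1|+\delta^{-1}|W_2|).
\end{equation}
Then for $(x,y)\in\Delta_0$, $\epsilon>0$ and $c\in\R$,
\[
N(\phi+c,[1,2]^2)\le C(1+|c|)^{y}\,\delta^{-\alpha(x,y)-\epsilon},
\]
where $C$ depends only on $m,K,p,q,\epsilon$.
\end{theorem}

The example to keep in mind is $\phi(v)=v_1^2\pm\delta v_2^2$. No constant in this section depends on $\delta$ or $c$.

\subsection{Proof of Theorem \ref{model}}

The point $(0,0)$ is trivial, so assume $q<\infty$. For $\lambda\in\{1,2,4,\dots\}$ and $t\in[1,2]$ define $T_tf=\cK_t*f$, where
\[
\cK_t(z)=\cK_t[\chi,\psi](z)=t^{-2}\chi(z'/t)\,\lambda\,\psi\bigl(\lambda(z_3-t\phi(z'/t)-tc)\bigr).
\]
Here $\chi$ is real, smooth and supported in $Q$. The function $\psi$ is Schwartz, with $\widehat\psi$ supported in $[-2,2]$ and, if $\lambda>1$, vanishing on $[-\frac12,\frac12]$. Constants may depend on $\psi$ and on an upper bound for $\|\chi\|_{C^1}$. We write $A\lessapprox B$ if $A\le C_\epsilon\lambda^\epsilon B$ for every $\epsilon>0$, and we set
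\[
\mu=1+\delta\lambda,\qquad D(s)=(1+s)^{-1/2}(1+\delta s)^{-1/2}.
\]
Curvature enters only through the following lemma, proved in Subsection \ref{seckernel}.

\begin{lemma}\label{kernel}
For $t,t'\in[1,2]$,
\[
\|T_t\|_{L^2\to L^2}\lessapprox D(\lambda),\qquad \|T_tT_{t'}^*\|_{L^1\to L^\infty}\lessapprox\lambda D(\lambda|t-t'|).
\]
\end{lemma}

\noindent{\bf Step 1: space-time estimates.} Let $Tf(z,t)=T_tf(z)$ and
\[
B(x,y)=\lambda^{y}\,\|T\|_{L^p(\R^3)\to L^q(\R^3\times[1,2])}.
\]
Clearly $\|\cK_t\|_1\lesssim1$ and $\|\cK_t\|_\infty\lesssim\lambda$. Since $\lambda\le\mu/\delta$, this gives
\begin{equation}\label{trivial}
B(0,0)\lesssim1,\qquad B(1,0)+B(1,1)\lesssim\mu/\delta .
\end{equation}
For $2\le q<\infty$, Lemma \ref{kernel} and the Riesz--Thorin theorem give
\[
\|T_tT_{t'}^*\|_{L^{q'}\to L^q}\lessapprox(\lambda\mu)^{-2/q}\bigl(\lambda D(\lambda|t-t'|)\bigr)^{1-2/q}.
\]
By Minkowski's inequality and Young's inequality in $t$, the $L^{q'}\to L^q$ norm of $TT^*$ is controlled by the $L^{q/2}[-1,1]$ norm of the right side as a function of $t-t'$. As $\|T\|_{L^2\to L^q}^2=\|TT^*\|_{L^{q'}\to L^q}$, we obtain
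\[
B(\tfrac12,\tfrac1q)^q\lessapprox\mu^{-1}\int_0^1\bigl(\lambda D(\lambda\tau)\bigr)^{q/2-1}\,d\tau .
\]
For $q=2$ the integral is $1$. For $q=4$ it is at most $\delta^{-1/2}\log(1+\lambda)$, because $D(s)\le\delta^{-1/2}(1+s)^{-1}$. For $q=6$ it is at most $\lambda\log(1+\lambda)$, because $D(s)^2\le(1+s)^{-1}$. Hence
\begin{equation}\label{L2}
B(\tfrac12,\tfrac12)\lessapprox\mu^{-1/2},\qquad B(\tfrac12,\tfrac14)\lessapprox\delta^{-1/8}\mu^{-1/4},\qquad B(\tfrac12,\tfrac16)\lessapprox\delta^{-1/6}.
\end{equation}

\noindent{\bf Step 2: interpolation.} The function $\log B$ is convex, again by Riesz--Thorin. Put $Z=(\frac12,\frac12)$. From \eqref{trivial} and \eqref{L2} we get the following bounds, in which the powers of $\mu$ cancel:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c}
\text{point}&\text{bound for }B\\\hline
V_0=(0,0)&1\\
V_1=(\frac12,\frac16)&\delta^{-1/6}\\
V_2=(\frac35,\frac15)=\frac45(\frac12,\frac14)+\frac15(1,0)&\delta^{-3/10}\\
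V_3=(\frac23,\frac13)=\frac23Z+\frac13(1,0)&\delta^{-1/3}\\
V_4=(\frac23,\frac23)=\frac23Z+\frac13(1,1)&\delta^{-1/3}
\end{array}
\]
In each row the bound equals $\delta^{-\alpha(V_i)}$, and $\alpha(Z)=0$. The four triangles $ZV_{i-1}V_i$ tile $\overline{\Delta_0}$, and $\alpha$ is affine on each of them. A point $(x,y)\in\Delta_0\setminus\{(0,0)\}$ is not on the broken line $V_0V_1V_2V_3V_4$. So, in a triangle containing it, its barycentric coordinate $\vartheta$ at $Z$ is positive. Therefore
\begin{equation}\label{Bxy}
B(x,y)\lessapprox\delta^{-\alpha(x,y)}\mu^{-\vartheta/2}.
\end{equation}

\noindent{\bf Step 3: the supremum and the sum over $\lambda$.} Differentiating the kernel gives
\[
\partial_t\cK_t[\chi,\psi]=t^{-1}\cK_t[\chi_1,\psi]+\lambda\,\cK_t[\chi_2,\psi'],
\]
where $\chi_1=-2\chi-u\cdot\nabla\chi$ and $\chi_2=(u\cdot\nabla\phi-\phi-c)\chi$. Thus, for fixed $\chi$, the operator $\partial_tT$ obeys the same bound as $T$, multiplied by $(1+|c|)\lambda$. Apply the inequality
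\[
\sup_{[1,2]}|g|^q\le\|g\|_q^q+q\|g\|_q^{q-1}\|g'\|_q
\]
to $g(t)=T_tf(z)$, integrate in $z$, and use H\"older's inequality and \eqref{Bxy}. The result is
\begin{equation}\label{piece}
\Bigl\|\sup_{1\le t\le2}|T_tf|\Bigr\|_q\lessapprox(1+|c|)^y\,\delta^{-\alpha(x,y)}\mu^{-\vartheta/2}\|f\|_p .
\end{equation}

Now fix $\chi\ge0$ equal to $1$ on $[1,2]^2$, and fix $\psi_0$ with $\widehat{\psi_0}\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Take $\psi=\psi_0$ for $\lambda=1$, and $\psi(s)=\psi_0(s)-\frac12\psi_0(s/2)$ for $\lambda>1$. The functions $\lambda\psi(\lambda\,\cdot)$ telescope to an approximate identity, so
\[
\int f\bigl(z-t(u,\phi(u)+c)\bigr)\chi(u)\,du=\sum_\lambda T_tf(z).
\]
We apply this to $|f|$ and sum \eqref{piece}. Since $\sum_\lambda\lambda^\epsilon(1+\delta\lambda)^{-\vartheta/2}\lesssim\delta^{-\epsilon}$ for $0<\epsilon<\vartheta/2$, the theorem follows. \qed

\subsection{Proof of Lemma \ref{kernel}}\label{seckernel}

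Both estimates are instances of the next one.

\begin{lemma}\label{osc}
Let $R\subset[0,6]^2$ be a rectangle with sides parallel to the axes, and let $F$ be a real polynomial of degree at most $m$. Suppose that for some $s\ge0$ and $a\in\R^2$,
\begin{equation}\label{grad}
s|u_1-a_1|\le|\partial_1F|+|\partial_2F|,\qquad s|u_2-a_2|\le|\partial_1F|+\delta^{-1}|\partial_2F|\qquad\text{on }R.
\end{equation}
Then for every $\omega\in C^1(R)$,
\[
\Bigl|\int_Re^{iF}\omega\,du\Bigr|\le C_m\|\omega\|_{C^1}\,D(s)\log(2+s).
\]
\end{lemma}

\begin{proof}
We may assume $\|\omega\|_{C^1}\le1$ and $s\ge1$. Each subset of $R$ used below is defined by at most two polynomial inequalities of degree at most $2m$. Its intersection with a line parallel to the $u_j$-axis therefore splits into $O_m(1)$ intervals on which $\partial_jF$ is monotone. If $|\partial_jF|\ge\rho$ on this intersection, the integral of $e^{iF}\omega$ over it is $O(\min\{1,1/\rho\})$. This is van der Corput's first derivative test, proved by one integration by parts \cite[Chapter VIII, \S1.2]{St93}.

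Suppose first that $\delta s\le1$, so that $D(s)\sim s^{-1/2}$. The strip $|u_1-a_1|\le s^{-1/2}$ contributes $O(s^{-1/2})$. Outside it, the larger of $|\partial_1F|$ and $|\partial_2F|$ is at least $s^{1/2}/2$. Split the set according to which is larger, and integrate first in that variable. This again gives $O(s^{-1/2})$.

Suppose now that $\delta s>1$, so that $D(s)\sim1/\nu$ with $\nu=\delta^{1/2}s$. By \eqref{grad},
\begin{align*}
|\partial_1F|&\ge\tfrac12\nu|u_2-a_2|\quad\text{where }|\partial_2F|\le\delta^{1/2}|\partial_1F|,\\
|\partial_2F|&\ge\tfrac12\nu|u_1-a_1|\quad\text{where }|\partial_2F|>\delta^{1/2}|\partial_1F|.
\end{align*}
Integrate first in $u_1$ on the first set, and first in $u_2$ on the second. Each set contributes at most a constant times
\[
\int_0^6\min\{1,(\nu r)^{-1}\}\,dr\lesssim\nu^{-1}\log(2+s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
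For $\lambda=1$ both bounds follow from $\|\cK_t\|_1+\|\cK_t\|_\infty\lesssim1$. Let $\lambda>1$. Then $\lambda/2\le|\xi_3|\le2\lambda$ on the support of $\widehat\psi(\xi_3/\lambda)$.

For the first bound, note that
\[
\widehat{\cK_t}(\xi)=\widehat\psi(\xi_3/\lambda)\int_Qe^{iF}\chi\,du,\qquad F(u)=-t\,\xi\cdot(u,\phi(u)+c).
\]
Let $v$ minimize $|\partial_1F|+|\partial_2F|$ on $Q$, and put $a_1=v_1$. Since $\nabla F(u)-\nabla F(v)=-t\xi_3(\nabla\phi(u)-\nabla\phi(v))$, the hypothesis \eqref{hyp} and the triangle inequality give
\[
t|\xi_3|\,|u_1-a_1|\le2K\bigl(|\partial_1F(u)|+|\partial_2F(u)|\bigr),\qquad u\in Q.
\]
Choose $a_2$ in the same way, as the second coordinate of a minimizer of $|\partial_1F|+\delta^{-1}|\partial_2F|$. Then \eqref{grad} holds with $s=\lambda/(4K)$, and Lemma \ref{osc} gives $|\widehat{\cK_t}|\lessapprox D(\lambda)$.

For the second bound, the convolution kernel of $T_tT_{t'}^*$ is $\int\cK_t(z+w)\overline{\cK_{t'}(w)}\,dw$. By Parseval's formula in $w_3$, its modulus is at most
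\[
\int|\widehat\psi(\xi_3/\lambda)|^2\,\Bigl|\int e^{iF(u)}\chi(v)\chi(v')\,du\Bigr|\,d\xi_3,
\]
where now
\[
v=\frac{z'+u}t,\qquad v'=\frac u{t'},\qquad F(u)=-\xi_3\bigl(t\phi(v)-t'\phi(v')\bigr).
\]
The inner integral is over the rectangle $(tQ-z')\cap t'Q$, and $\nabla F=-\xi_3(\nabla\phi(v)-\nabla\phi(v'))$. If $t\ne t'$, then $v-v'=(1/t-1/t')(u-a)$ for some $a\in\R^2$ independent of $u$. Hence \eqref{hyp} gives \eqref{grad} with $s=\lambda|t-t'|/(8K)$; this is also true, trivially, if $t=t'$. By Lemma \ref{osc} the inner integral is $\lessapprox D(\lambda|t-t'|)$. The integration in $\xi_3$ contributes the factor $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{suff}}\label{secsuff}

We must show that $N(\Phi+c,U)<\infty$. Define
\[
\beta(n)=\begin{cases}(n+1)(x-y)-1,&c=0,\\(n+1)x-y-1,&c\ne0.\end{cases}
\]
This function is nondecreasing in $n$, and \eqref{c1} says that $\beta(h)<0$. Next, by \eqref{alpha}, the inequality
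\begin{equation}\label{g}
M\alpha(x,y)+x-y<1
\end{equation}
is equivalent to the three conditions $(\frac M2+1)(x-y)<1$, \eqref{c2} and \eqref{c3}. The first of them follows from \eqref{c1} and \eqref{Mh}. So \eqref{g} holds.

For $L\in GL_2(\R)$ and $r>0$, composing $f$ with the map $(z',z_3)\mapsto(Lz',rz_3)$ gives
\begin{equation}\label{scale}
N(\varphi,LE)=|\det L|^{1+y-x}\,r^{y-x}\,N(r^{-1}\varphi\circ L,E).
\end{equation}
In particular we may change coordinates linearly. By compactness of $S^1$, it suffices to treat the part of $U$ in an arbitrarily thin sector about a given direction $\theta$, in the coordinates of \eqref{nf}. Reflections in the axes preserve the form of \eqref{nf}, so we may assume $u_1,u_2>0$. This part of $U$ is covered by the rectangles
\[
R_{k,l}=L_{k,l}[1,2]^2,\qquad L_{k,l}=\operatorname{diag}(2^{-k},2^{-k-l}),\qquad k\ge k_0,\ l\ge l_0,
\]
where $l_0$ is as large as we please. It remains to sum $N_{k,l}=N(\Phi+c,R_{k,l})$. We have
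\[
\Phi(L_{k,l}v)=2^{-mk}\bigl(\gamma v_1^m+2^{-nl}\pi_l(v)\bigr),\qquad\pi_l(v)=v_2^nP(v_1,2^{-l}v_2).
\]
As $l\to\infty$, the coefficients of $\pi_l$ converge to those of $\pi_\infty=P(1,0)v_1^{m-n}v_2^n$.

\medskip
\noindent{\bf Type A.} Here $\gamma=0$ and $1\le n\le m-1$. The logarithms of $|\partial_1\pi_\infty|$ and $|\partial_2\pi_\infty|$ are affine functions of $(\log v_1,\log v_2)$, with determinant
\[
(m-n-1)(n-1)-n(m-n)=1-m\ne0.
\]
Hence $|v-v'|\lesssim|\nabla\pi_\infty(v)-\nabla\pi_\infty(v')|$ on $Q$. This persists under $C^2$-small perturbations. So for $l\ge l_0$ the polynomial $\pi_l$ satisfies \eqref{hyp} with $\delta=1$ and a fixed $K$. Theorem \ref{model} and \eqref{scale} with $r=2^{-mk-nl}$ give
\[
N_{k,l}\lesssim2^{-2k-l}\,2^{((m+2)k+(n+1)l)(x-y)}\,(1+2^{mk+nl}|c|)^y\lesssim2^{2k\beta(m/2)}\,2^{l\beta(n)}.
\]
This is summable because $m/2\le h$ and $n\le h$.

\medskip
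\noindent{\bf Type B.} Here $\gamma\ne0$ and $2\le n\le M$. Put $\delta=2^{-nl}$ and $\phi=\gamma v_1^m+\delta\pi_l$. Neither $\partial_1^2(\gamma v_1^m)$ nor $\partial_2^2\pi_\infty$ vanishes on $Q$. Thus, for $l\ge l_0$, the average $(H_{ij})$ of the Hessian matrix of $\phi$ over any segment $[v',v]\subset Q$ satisfies
\[
|H_{11}|\sim1,\qquad|H_{12}|\lesssim\delta,\qquad|H_{22}|\sim\delta,\qquad|\det(H_{ij})|\sim\delta .
\]
Solving $W=(H_{ij})(v-v')$ by Cramer's rule gives \eqref{hyp} with a fixed $K$. Theorem \ref{model} and \eqref{scale} with $r=2^{-mk}$ give
\[
N_{k,l}\lesssim2^{-2k-l}\,2^{((m+2)k+l)(x-y)}\,(1+2^{mk}|c|)^y\,2^{nl(\alpha+\epsilon)}\lesssim2^{2k\beta(m/2)}\,2^{l(n\alpha+x-y-1+n\epsilon)},
\]
where $\alpha=\alpha(x,y)$. By \eqref{g}, this is summable for small $\epsilon$. \qed

\section{Proof of Theorem \ref{nec}}\label{secnec}

Write $X(u)=(u,\Phi(u)+c)$. In any fixed linear coordinates for $u$ (used also for $z'$), there is $r_0>0$ such that
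\[
A_tf(z)\gtrsim\int_{|u|\le r_0}f(z-tX(u))\,du\qquad(f\ge0).
\]
We test on indicator functions, each of which has a continuous majorant of comparable norm. Below, $\rho\to0$.

The indicator of a large ball gives $y\le x$. If $f$ is the indicator of the $\rho$-neighborhood of $\{-X(u):|u|\le r_0\}$, then $A_1f(z)\gtrsim1$ for $|z|<\rho$. Hence $\rho^{3y}\lesssim\rho^x$, that is, $x\le3y$.

The other conditions come from a single test. Let $\Pi$ be a parallelepiped centered at $0$, and let $\Omega\subset\R^2$. Suppose that for each $v\in\Omega$ there is a set $E_v\subset\{|u|\le r_0\}$ with $|E_v|\gtrsim\kappa$ and $X(E_v)\subset X(v)+\Pi$. If $z\in tX(v)+\Pi$ and $u\in E_v$, then $z-tX(u)\in3\Pi$. Taking $f=\mathbf 1_{3\Pi}$, we find
\begin{equation}\label{test}
\kappa\,|G|^y\lesssim|\Pi|^x,\qquad G=\{tX(v):1\le t\le2,\ v\in\Omega\}+\Pi .
\end{equation}
We write $\Pi(b_1,b_2,b_3)=\{z:|z_j|\le Cb_j\}$, with $C$ a large constant.

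\medskip
\noindent{\bf Condition \eqref{c1}.} Take $\Omega=\{0\}$, $E_0=\{|u|\le\rho\}$ and $\Pi=\Pi(\rho,\rho,\rho^m)$. Then $|G|\gtrsim\rho^{m+2}$ if $c=0$, and $|G|\gtrsim\rho^2$ if $c\ne0$. So \eqref{test} gives $\beta(m/2)\le0$.

For a direction of Type A, use the coordinates \eqref{nf} and take $\Omega=\{0\}$, $E_0=\{|u_1|\le r_0/2,\ |u_2|\le\rho\}$ and $\Pi=\Pi(1,\rho,\rho^n)$. Then $|G|\gtrsim\rho^{n+1}$ if $c=0$, and $|G|\gtrsim\rho$ if $c\ne0$. This gives $\beta(n)\le0$. Since $h$ equals $m/2$ or one of these $n$, we have $\beta(h)\le0$.

\medskip
From now on we use \eqref{nf} for a direction of Type B with $n=M$. Fix a nontrivial compact interval $I\subset(0,r_0/2)$ on which
\[
J(s)=c-(m-1)\gamma s^m\ne0,
\]
and fix $s_0\in I$.

\medskip
\noindent{\bf Condition \eqref{c2}.} Take $\Omega=\{v\}$ with $v=(s_0,0)$, and $E_v=\{|u_1-s_0|\le\rho^{M/2},\ |u_2|\le\rho\}$. With $\ell(z)=z_3-m\gamma s_0^{m-1}z_1$, Taylor's formula allows the choice
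\[
\Pi=\{|z_1|\le C\rho^{M/2},\ |z_2|\le C\rho,\ |\ell(z)|\le C\rho^M\}.
\]
Since $\ell(X(v))=J(s_0)\ne0$, we have $|G|\gtrsim\rho^{M/2+1}$. Thus $\rho^{(M/2+1)(1+y)}\lesssim\rho^{(3M/2+1)x}$, which is \eqref{c2} with $\le$. As $3M+2\ge2(M+2)$, this also gives $2x-y\le1$.

\medskip
\noindent{\bf Condition \eqref{c3}.} Take $\Omega=I\times\{0\}$, $E_v=\{|u_1-v_1|\le\rho^M,\ |u_2|\le\rho\}$ and $\Pi=\Pi(\rho^M,\rho,\rho^M)$. The map $(t,s)\mapsto t(s,\gamma s^m+c)$ has Jacobian $\pm tJ(s)\ne0$, so its image contains an open subset of the $(z_1,z_3)$-plane. Hence $|G|\gtrsim\rho$ and $\rho^{M+1+y}\lesssim\rho^{(2M+1)x}$, which is \eqref{c3} with $\le$.

\medskip
\noindent{\bf The condition $x\le2/3$.} Let $\Omega$ be a small disc about $(s_0,0)$, and take $E_v=\{|u-v|\le\rho\}$ and $\Pi=\Pi(\rho,\rho,\rho)$. The Jacobian of $(t,v)\mapsto tX(v)$ at $v=(s_0,0)$ is $\pm t^2J(s_0)\ne0$. Hence $|G|\gtrsim1$ and $\rho^2\lesssim\rho^{3x}$. \qed

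\section{Proofs of Proposition \ref{normal} and Corollary \ref{LWthm}}\label{secalg}

\subsection{Proof of Proposition \ref{normal}}

Rotate so that $\theta=(1,0)$. Then $\gamma$ is the coefficient of $u_1^m$. If $\gamma\ne0$, a shear $u_1\mapsto u_1+\tau u_2$ removes the term $u_1^{m-1}u_2$. Since $\Phi$ is not a multiple of a power of a linear form, $\Phi-\gamma u_1^m$ is not identically zero. Factoring out the highest power of $u_2$ gives \eqref{nf}. If $\gamma=0$, then $n=\ord\Phi(\theta)\ge1$, and $n<m$ by the same assumption. If $\gamma\ne0$, then $n\ge2$. In this case $(\partial_1\partial_2\Phi)^2=O(u_2^{2n-2})$ at $u_1=1$, so
\[
H\Phi(1,u_2)=m(m-1)n(n-1)\gamma P(1,0)\,u_2^{n-2}+O(u_2^{n-1}).
\]
A linear change of variables multiplies $H\Phi$ by a nonzero constant, so $\ord H\Phi(\theta)=n-2$. \qed

\subsection{Proof of Corollary \ref{LWthm}}

If $M=2$, then \eqref{c2} reads $2x-y<1$ and \eqref{c3} reads $(2x-y)+3x<3$. Both hold on $\Delta_0$, so the corollary restates Theorems \ref{suff} and \ref{nec}.

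Let $M\ge3$. The function $g=M\alpha+x-y$ is convex, and $g(P_1)=0$. From \eqref{alpha},
\[
\alpha(P_2)=\tfrac1M,\qquad
\alpha(P_3)=\begin{cases}\frac4{5M+2},&M\le5,\\[2pt]\frac1{M+2},&M\ge6,\end{cases}\qquad
\alpha(P_4)=\begin{cases}\frac3{14},&M=3,\\[2pt]\frac1{M+2},&M\ge4,\end{cases}\qquad
\alpha(P_5)=\tfrac17,
\]
and it follows that $g=1$ at each of these vertices. Every point of $\Delta_M$ is a convex combination of the vertices with positive weight at $P_1$. Hence \eqref{g} holds on $\Delta_M$, and with it \eqref{c2} and \eqref{c3}. These imply $2x-y<1$ and $x<\frac{M+1}{2M}\le\frac23$. Also $y\le x<3y$ on $\Delta_M\setminus\{P_1\}$. So $\Delta_M\subset\Delta_0$, and Theorem \ref{suff} gives boundedness on $\widetilde\Delta$.

If $c\ne0$, Theorem \ref{nec} confines $(x,y)$ to the triangle with vertices $P_1$, $(\frac1h,\frac1h)$ and $(\frac3{3h+2},\frac1{3h+2})$. Since $h\ge M/2\ge3/2$, the last two lie on the segments $P_1P_2$ and $P_1P_4$. The triangle is therefore the closure of $\widetilde\Delta$.

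If $c=0$, each side of $\widetilde\Delta$ other than $P_2P_3$ lies on one of five lines: $x=y$, $x=3y$, $(\frac M2+1)(x-y)=1$, and the two lines given by equality in \eqref{c1} and \eqref{c2}. Theorem \ref{nec} and \eqref{Mh} exclude the far side of each of them. \qed

\end{document}
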